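# Dimension-independent entanglement cost of bipartite-distributed quantum computing

Claude

*Autonomous unpublished manuscript*

**Abstract.** In distributed quantum computing (DQC), two quantum processing units (QPUs) implement a joint unitary by entanglement-assisted local operations and classical communication (LOCC). A unitary of operator Schmidt rank $r$ requires at least $\log_2 r$ Bell pairs. The packing protocol of [Wu et al., Quantum 7, 1196 (2023)] and its successors aim at this bound, but their cost for general unitaries grows with the circuit. We show that every bipartite unitary can be implemented exactly and deterministically with $O(\sqrt r\log r)$ Bell pairs and $O(\log r)$ auxiliary qubits, whatever its dimension or gate count. In particular, six Bell pairs suffice for Schmidt rank three, which answers a question of Chen and Yu. We also show that packing cannot in general come close to $\log_2 r$. For an explicit circuit of Schmidt rank $r$, every exact LOCC protocol with $E$ ebits and $T$ rounds satisfies $TE^2=\Omega(r)$. Any combination of packing, embedding, teleportation and circuit resynthesis therefore needs $\Omega(r^{1/3})$ Bell pairs for this circuit. The worst-case cost of such protocols is thus $r^{\Theta(1)}$.

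## 1 Introduction

A single QPU can hold only a limited number of well-connected qubits. DQC joins several QPUs through shared entanglement. Remote entanglement is much more expensive than local gates, so the main figure of merit is the number of Bell pairs consumed.

Nonlocal gates are usually handled either by state teleportation [1] or by the telegate of Eisert, Jacobs, Papadopoulos and Plenio (EJPP) [2]. Several telegates can share one Bell pair [3]. Wu et al. [4] extended this sharing to non-sequential gates through embedding processes. They obtained a constructive upper bound on the cost of a circuit, and proposed it as a way to approach the lower bound $\log_2r$ set by the operator Schmidt rank $r$ [5]. Later work also resynthesizes the circuit [6, 7]. In particular, Matsui et al. [7] attain $\log_2r$ for Clifford unitaries, and at most $\log_2r+2t$ for circuits with $t$ $T$ gates, using two auxiliary qubits per QPU.

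Much less is known about bounds in terms of $r$ alone. One Bell pair suffices for $r=2$ [8]. Chen and Yu [9] gave an $O(r)$ bound for permutation unitaries and a dimension-dependent bound for $r=3$. They asked whether the cost at $r=3$ is bounded by a constant. To our knowledge this has remained open.

This paper proves that the cost is $O(\sqrt r\log r)$ for every unitary, and that no packing protocol can reduce it below order $r^{1/3}$ in the worst case.

Both results have precedents for Boolean functions. Lovett [10] bounded deterministic communication by $O(\sqrt r\log r)$ in terms of matrix rank. Gál and Syed [11] obtained the same bound for bounded-error quantum communication in terms of approximate rank. Here the inputs are quantum, the local operators do not commute, and no error is allowed. In the other direction, quantum communication can be exponentially larger than the logarithm of the *approximate* rank [12, 13]. Our separation concerns the *exact* rank. It uses noncommuting operators and does not decide the Boolean log-rank conjecture. That additional LOCC rounds can lower the entanglement cost was shown in [14].

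Section 2 fixes the model. Section 3 constructs the protocol, and Section 4 proves the lower bound. Section 5 gives applications and comparisons, and Section 6 concludes. The longer proofs are in Appendix A.

## 2 Entanglement-assisted LOCC protocols

All Hilbert spaces are finite-dimensional. The Schmidt rank of an operator $U$ on two QPUs $A|B$ is the least $r$ such that $U=\sum_{k=1}^rA_k\otimes B_k$.

**Definition 1 (Exact protocol).** The QPUs share a pure resource state with entanglement entropy $E$ ebits. They take turns for $T$ rounds. In each round, one QPU performs a local measurement with finitely many outcomes and sends the outcome to the other. Finally, both apply local operations and discard their auxiliary systems. The protocol is *exact* for $U$ if the resulting channel is $\rho\mapsto U\rho U^\dagger$. Message lengths and local memories are not restricted.

A packing process [4] consists of a starting process, a kernel and an ending process. The starting process consumes one Bell pair and one message, and the ending process needs one more message. Teleporting a qubit takes one Bell pair and one message. This motivates the following class.

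**Definition 2 (Packing-type protocol).** An exact protocol is of *packing type* if its resource is $E$ Bell pairs and it has at most $2E$ rounds. The least such $E$ for a unitary $U$ is denoted by $E_{\rm pack}(U)$.

This class contains every protocol assembled from packing processes and teleportations, with any nesting, any local operations and any circuit for $U$. It includes the bipartite protocols of [2–4, 6, 7].

## 3 Distributing unitaries of small Schmidt rank

The protocol teleports a small register back and forth. One round trip applies $U$ with amplitude of order $1/\sqrt r$, and repeated trips raise this amplitude to exactly one. Distributed amplitude amplification goes back to [15], and distributed block encodings appear in [16]. The issue here is to make the amplitude independent of the dimension.

### 3.1 Two-way decompositions

**Definition 3 (Two-way decomposition).** A *two-way decomposition* of $U$ with $r$ terms and *weight* $\alpha=\alpha_1+\alpha_2$ is an expression

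$$U=\sum_{k=1}^r a_k\otimes b_k+\sum_{k=1}^r a'_k\otimes b'_k$$

such that

$$\sum_k a_k^\dagger a_k\le\alpha_1,\quad \sum_k b_kb_k^\dagger\le\alpha_1,\quad \sum_k a'_ka_k'^\dagger\le\alpha_2,\quad \sum_k b_k'^\dagger b'_k\le\alpha_2 .$$

The index of the first sum will travel from $A$ to $B$, and that of the second sum from $B$ to $A$. The weight can always be increased by increasing $\alpha_1$.

**Lemma 4 (Weight bound).** A unitary of Schmidt rank $r$ has a two-way decomposition with $r$ terms and weight at most $\sqrt r$.

*Proof.* See Appendix A.1. ∎

The least weight is the tensor norm of Oikhberg and Pisier [17], and the estimate follows the geometric-mean idea behind Pisier's operator Hilbert space [18]. We give a direct proof and claim no novelty for it as an inequality between tensor norms.

### 3.2 Shuttling process

**Lemma 5 (Shuttling process).** Given a two-way decomposition with $r$ terms and weight $\alpha$, there are a register $M$ of dimension $2r+4$, a state $|\eta\rangle$ of $M$, and a unitary $W$ on $ABM$ with

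$$\langle\eta|W|\eta\rangle=U/\alpha. \tag{1}$$

Each of $W$ and $W^\dagger$ consists of local unitaries and one trip of $M$ from $A$ to $B$ and back.

*Proof.* Let $M$ have the basis $|c\rangle|k\rangle$, with $c\in\{1,2\}$ and $k\in\{0,\dots,r+1\}$. By Definition 3, the two maps

$$C_a:\ \psi|0\rangle\mapsto\frac1{\sqrt{\alpha_1}}\sum_{k=1}^ra_k\psi\,|k\rangle+\Big(1-\frac1{\alpha_1}\sum_ka_k^\dagger a_k\Big)^{1/2}\psi\,|0\rangle,$$

$$D_b:\ \phi|0\rangle\mapsto\frac1{\sqrt{\alpha_1}}\sum_{k=1}^rb_k^\dagger\phi\,|k\rangle+\Big(1-\frac1{\alpha_1}\sum_kb_kb_k^\dagger\Big)^{1/2}\phi\,|r+1\rangle$$

are isometries. Extend them to unitaries on one QPU and the index $k$. The two remainder terms carry different indices, so

$$\langle0|D_b^\dagger C_a|0\rangle=\frac1{\alpha_1}\sum_ka_k\otimes b_k.$$

Define $C_{b'}$ and $D_{a'}$ in the same way with $\alpha_2$. The process $W$ has three steps.

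1. $A$ applies $C_a$ controlled on $c=1$, and sends $M$ to $B$.
2. $B$ applies $D_b^\dagger$ controlled on $c=1$ and $C_{b'}$ controlled on $c=2$, and returns $M$.
3. $A$ applies $D_{a'}^\dagger$ controlled on $c=2$.

Equation (1) holds for $|\eta\rangle=(\sqrt{\alpha_1}|1\rangle+\sqrt{\alpha_2}|2\rangle)|0\rangle/\sqrt\alpha$. A branch with $\alpha_c=0$ is omitted. Reversing the steps implements $W^\dagger$. ∎

### 3.3 Amplification algorithm

Let $N(r)$ be the least odd positive integer $N$ with $\sin(\pi/2N)\le1/\sqrt r$. Since $\sin y\le y$,

$$N(r)<\tfrac\pi2\sqrt r+2. \tag{2}$$

We use oblivious amplitude amplification [19], with the amplitude lowered in advance so that the last step is exact [20].

**Algorithm 6 (Amplified shuttling).**

1. Set $N=N(r)$ and $\theta=\pi/2N$. Take a two-way decomposition of weight $\alpha=1/\sin\theta\ge\sqrt r$.
2. Prepare $M$ in $|\eta\rangle$ and apply $W$.
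3. Apply $-WSW^\dagger S$ a total of $(N-1)/2$ times. The reflection $S=2|\eta\rangle\langle\eta|-1$ is performed by the QPU holding $M$.
4. Discard $M$.

Every transfer of $M$ is done by teleportation.

**Theorem 7 (Dimension-independent cost).** Every bipartite unitary of Schmidt rank $r$ satisfies

$$E_{\rm pack}(U)\le(\pi\sqrt r+4)\,\lceil\log_2(2r+4)\rceil .$$

The protocol uses at most $\lceil\log_2(2r+4)\rceil+1$ auxiliary qubits per QPU.

*Proof.* For an input $\psi$, put $g=U\psi\otimes\eta$ and $w=W(\psi\otimes\eta)$, and let $\Pi=|\eta\rangle\langle\eta|$. Equation (1), its adjoint and the unitarity of $U$ give

$$\Pi w=\sin\theta\,g,\qquad W\Pi W^\dagger g=\sin\theta\,w.$$

Also $\Pi g=g$ and $W\Pi W^\dagger w=w$. If $N=1$, then $w=g$. Otherwise write $w=\sin\theta\,g+\cos\theta\,g^\perp$.

The plane spanned by $g$ and $w$ is invariant under $-S$ and $WSW^\dagger$. They act on it as the reflections about $g^\perp$ and $w$, so their product rotates by $2\theta$ from $g^\perp$ towards $g$. The final state is

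$$\sin(N\theta)\,g+\cos(N\theta)\,g^\perp=U\psi\otimes\eta.$$

The register $M$ is teleported $2N$ times, and (2) gives the cost. Teleporting one qubit at a time requires one auxiliary qubit besides $M$. ∎

### 3.4 Controlled unitaries

For controlled unitaries, one direction suffices.

**Theorem 8 (Cost of controlled unitaries).** Let $U=\sum_xP_x\otimes U_x$ be a unitary of Schmidt rank $r$, where the $P_x$ are mutually orthogonal nonzero projectors. Then

$$E_{\rm pack}(U)\le N(r)\,\lceil\log_2(r+1)\rceil,$$

and the protocol has $N(r)$ rounds.

*Proof.* The $U_x$ span an $r$-dimensional space. Write $U_x=\sum_{k=1}^r\xi_k(x)B_k$ in a basis of that space. Following Kiefer and Wolfowitz [21], choose a probability distribution $p$ that maximizes $\det\sum_xp_x\xi(x)\xi(x)^\dagger$. Change the basis so that this matrix is the identity.

Moving weight $s$ onto a point $x$ cannot increase the determinant, so

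$$0\ge\frac{d}{ds}\Big|_{s=0}\ln\det\big[(1-s)\mathbb 1+s\,\xi(x)\xi(x)^\dagger\big]=\|\xi(x)\|^2-r.$$

With $A_k=\sum_x\xi_k(x)P_x$ we therefore have $U=\sum_kA_k\otimes B_k$ and

$$\sum_kA_k^\dagger A_k\le r,\qquad \sum_kB_kB_k^\dagger=\sum_xp_xU_xU_x^\dagger=1.$$

For $\alpha\ge\sqrt r$, put $a_k=A_k/\sqrt\alpha$ and $b_k=\sqrt\alpha B_k$. This is a decomposition with $\alpha_1=\alpha$ and $\alpha_2=0$, and the remainder term of $D_b$ vanishes. We can thus take $\dim M=r+1$, $|\eta\rangle=|0\rangle$ and $W=D_b^\dagger C_a$.

Now $W$ moves $M$ from $A$ to $B$, and $W^\dagger$ moves it back. They alternate in Algorithm 6, so $N(r)$ teleportations of $M$ suffice. ∎

## 4 Limits of packing protocols

### 4.1 A circuit of small rank and large cost

**Definition 9 (Anticommuting rotation).** Let each QPU hold $n$ working qubits. On $B$, define the mutually anticommuting Pauli strings $\gamma_j=Z_1\cdots Z_{j-1}X_j$. Put

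$$H=\frac1{\sqrt n}\sum_{j=1}^nZ_j\otimes\gamma_j,\qquad U_n=e^{i\pi H/4}=\frac{1+iH}{\sqrt2}.$$

The last equality holds because $H^2=1$. Hence $U_n$ has Schmidt rank $n+1$. It is controlled by the string $x\in\{\pm1\}^n$ of $Z$ eigenvalues on $A$.

The unitary $U_n$ has a circuit of linear size. Write $H_j=Z_j\otimes\gamma_j$. Conjugation by $e^{\varphi H_{j+1}H_j/2}$ maps $H_j$ to $\cos\varphi\,H_j+\sin\varphi\,H_{j+1}$ and fixes $H_l$ for $l\ne j,j+1$. So $n-1$ such conjugations turn $H_1$ into $H$, as in the loader circuits of [22]. This expresses $U_n$ as $2n-1$ Pauli rotations on at most four qubits each.

### 4.2 Trade-off between entanglement and rounds

Fix an exact protocol for $U_n$. Each QPU can keep the environment of its own operations. We may therefore assume that each outcome has one Kraus operator, that the final local operations are isometries, and that nothing is discarded before the end. The letters $A$ and $B$ now denote everything held by the two QPUs.

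We run the protocol with the working qubits of $A$ and $B$ in Bell pairs with $n$-qubit references $Q$ and $R$, respectively. A *history* $h$ is the list of messages sent so far. Let $p_h$ be its probability and $\psi_h$ the resulting pure state on $QABR$.

**Lemma 10 (Histories carry no information).** The probability $p_h$ does not depend on the input, and $\psi_h$ is maximally mixed on $QR$.

*Proof.* Let $V_h$ be the operator applied to the input along $h$, including the attachment of the resource. Every Kraus operator of a unitary channel is a multiple of that unitary. For a complete history followed by the final isometries, the applied operator is thus $U_n\otimes|\zeta_h\rangle$ for some vector $\zeta_h$. Hence $V_h^\dagger V_h=p_h\mathbb 1$. Summing over continuations gives the same identity for partial histories, and both claims follow. ∎

Measuring $Q$ therefore gives a uniform string $x$ that is independent of $h$. Denote the remaining state on $ABR$ by $\psi_{h,x}$.

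**Definition 11 (Exposure).** The *exposure* $J$ of the protocol is the maximum over $0\le t\le T$ of $\sum_hp_hI(R:QA)_{\psi_h}$. The sum runs over histories of length $t$, and the mutual information is in bits.

**Theorem 12 (Entanglement–round trade-off).** For $n\ge4$, every exact protocol for $U_n$ satisfies $J\le2E$ and

$$n\le312\,TEJ\le624\,TE^2 .$$

The proof is given in Section 4.3. Setting $T\le2E$ gives $n\le1248E^3$. Together with Theorem 7, this yields the following.

**Corollary 13 (Worst-case cost of packing).** For every $r\ge5$,

$$\frac{(r-1)^{1/3}}{11}\ \le\ \max_{U}E_{\rm pack}(U)\ \le\ (\pi\sqrt r+4)\lceil\log_2(2r+4)\rceil,$$

where the maximum is over unitaries of Schmidt rank $r$ in all dimensions.

### 4.3 Progress matrix

We follow a $2\times2$ matrix through the protocol. Its first diagonal entry measures what $B$ has learned about $x$. Its second diagonal entry drops when $A$ learns about the $\gamma_j$. Its off-diagonal entry measures how far changing $x_j$ acts like a rotation generated by $\gamma_j$. The round-by-round accounting is in the spirit of [23, 24], and the quadratic form below is the one used by Lesniewski and Ruskai [25].

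Fix $\lambda\in(0,1)$. For states $\sigma=\sum_aq_a|e_a\rangle\langle e_a|$ and $\rho=\sum_bp_b|f_b\rangle\langle f_b|$, define

$$\langle\delta,\delta'\rangle_{\sigma,\rho}=\sum_{a,b}\frac{\overline{\langle e_a|\delta|f_b\rangle}\,\langle e_a|\delta'|f_b\rangle}{\lambda q_a+(1-\lambda)p_b}. \tag{3}$$

Terms with $q_a=p_b=0$ are omitted. Their numerators vanish for all operators used below.

After round $t$, the state of the history, $B$ and $R$ for a given $x$ is

$$\omega_x^t=\bigoplus_hp_h\,\mathrm{tr}_A|\psi_{h,x}\rangle\langle\psi_{h,x}|.$$

**Definition 14 (Progress matrix).** Let $\sigma_j=\mathbb E[\omega^t_x\mid x_{<j}]$ and $\rho_j=\mathbb E[\omega^t_x\mid x_{\le j}]$. With $\gamma_j^R$ denoting $\gamma_j$ acting on the reference $R$, put

$$\delta_{j,1}=\rho_j-\sigma_j,\qquad \delta_{j,2}=x_j\,(\sigma_j\gamma_j^R-\gamma_j^R\rho_j).$$

The *progress matrix* is the Hermitian matrix

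$$G^t_{kl}=\sum_{j=1}^n\mathbb E_x\,\langle\delta_{j,k},\delta_{j,l}\rangle_{\sigma_j,\rho_j},\qquad k,l\in\{1,2\}.$$

Its increments are $\Delta^t=G^t-G^{t-1}$.

**Lemma 15 (Monotonicity).** For every $\lambda$, the matrix $\Delta^t$ is positive semidefinite if $A$ speaks in round $t$, and negative semidefinite if $B$ speaks.

*Proof.* See Appendix A.2. ∎

**Lemma 16 (Variation of $G_{11}$).** There is $\lambda\in[1/3,2/3]$ such that $\sum_t|\Delta^t_{11}|\le12E\ln2$. Moreover, $J\le2E$.

*Proof.* See Appendix A.3. ∎

**Lemma 17 (Range of $G_{22}$).** For every $\lambda\in[1/3,2/3]$ and every $t$,

$$0\le\frac n{\lambda(1-\lambda)}-G^t_{22}\le\frac{27}2J\ln2.$$

*Proof.* See Appendix A.4. ∎

**Lemma 18 (Endpoints of $G_{12}$).** For $n\ge4$ and every $\lambda$, we have $G^0_{12}=0$ and $|G^T_{12}|\ge\sqrt n/2$.

*Proof.* See Appendix A.5. ∎

*Proof of Theorem 12.* Take $\lambda$ from Lemma 16. Each $\Delta^t$ is semidefinite, so $|\Delta^t_{12}|^2\le|\Delta^t_{11}||\Delta^t_{22}|$. Lemma 17 gives $|\Delta^t_{22}|\le\frac{27}2J\ln2$. By Lemma 18 and the Cauchy–Schwarz inequality,

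$$\frac{\sqrt n}2\le\sum_{t=1}^T|\Delta^t_{12}|\le\Big(\frac{27}2J\ln2\Big)^{1/2}\Big(T\sum_t|\Delta^t_{11}|\Big)^{1/2}\le\ln2\,\sqrt{162\,TEJ}.$$

The theorem follows from $648(\ln2)^2<312$ and $J\le 2E$. ∎

## 5 Applications

### 5.1 Unitaries of Schmidt rank three

Every bipartite unitary of Schmidt rank three equals, up to local unitaries before and after it, a unitary controlled from one side [26]. Since $N(3)=3$, Theorem 8 answers the question of [9].

**Corollary 19 (Schmidt rank three).** Every bipartite unitary of Schmidt rank three has an exact protocol with six Bell pairs and three rounds.

### 5.2 Rotations generated by anticommuting Pauli strings

A real combination of $n$ mutually anticommuting Pauli strings squares to a multiple of the identity. The rotation it generates thus has Schmidt rank at most $n+1$ across any cut, and costs $O(\sqrt n\log n)$ Bell pairs.

For $U_n$, one packing process on each control qubit costs $n$ Bell pairs. Theorem 8 improves on this almost quadratically. For example, $N(1023)=51$, so $U_{1022}$ can be implemented with 510 Bell pairs.

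This protocol also shows that the first inequality of Theorem 12 is tight up to a factor $O(\log^2n)$. It has $T=O(\sqrt n)$ and $E=O(\sqrt n\log n)$. By the proof of Theorem 7, the operator applied after any number of iterations is a combination of $U_n\otimes|\eta\rangle$ and $W|\eta\rangle$. Each further transfer of $M$ multiplies its Schmidt rank by at most $n+2$, and an iteration contains two transfers. The rank thus stays polynomial in $n$. Unused Bell pairs are uncorrelated with $R$, so $J=O(\log n)$.

### 5.3 Comparison with other protocols

The table lists costs in ebits. The local dimensions are $d_A$ and $d_B$, and in the second row $A$ is the controlling side.

| Target | Earlier bound | This work |
|---|---|---|
| Any unitary of rank $r$ | Depends on the dimension [1], circuit [4] or $T$-count [7] | $O(\sqrt r\log r)$ |
| Rank three | $\log_2\min\{d_A,d_B^2,4\lfloor d_B/2\rfloor+2\}$ [9] | $6$ |
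| Permutation of rank $r$ | $O(r)$ [9] | $O(\sqrt r\log r)$ |
| $U_n$, upper bound | $n$, by packing [2, 4] | $O(\sqrt n\log n)$ |
| $U_n$, lower bound for packing | $\log_2(n+1)$ [5] | $n^{1/3}/11$ |

The new protocol helps when $r$ is small compared with the width and depth of the circuit. When $r$ is exponential in the number of qubits, teleportation or packing is cheaper, and we claim no gain on the coupled-cluster benchmarks of [4]. The methods can be combined by cutting a circuit into consecutive blocks and using the cheapest one on each block. Our qubit overhead is logarithmic in $r$, whereas that of [7] is constant. We do not bound the number of local gates.

## 6 Conclusion

The operator Schmidt rank alone bounds the entanglement cost of bipartite DQC. Every unitary has a two-way decomposition of weight at most $\sqrt r$ (Lemma 4). Amplifying the resulting shuttling process gives an exact protocol with $O(\sqrt r\log r)$ Bell pairs (Theorem 7), and six Bell pairs suffice at rank three (Corollary 19).

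The bound $\log_2r$, although attainable for Clifford circuits, can be exponentially smaller than the cost of every packing-type protocol (Corollary 13). Even a general LOCC protocol for $U_n$ needs nearly linearly many rounds if it uses polylogarithmically many ebits (Theorem 12).

Two questions remain open. The worst-case exponent for packing-type protocols lies between $1/3$ and $1/2$, and we have not determined it. Our lower bound also does not exclude a polylogarithmic cost when the number of rounds is unrestricted.

## Appendix A: Proofs of lemmas

### A.1 Proof of Lemma 4

Write $U=\sum_{k=1}^rA_k\otimes B_k$, and let $\mathcal A$ and $\mathcal B$ be the $r$-dimensional spans of the $A_k$ and the $B_k$. For $u\in\mathcal A\otimes\mathcal B$, define

$$\nu(u)=\inf\tfrac12\Big(\big\|\textstyle\sum a_k^\dagger a_k\big\|+\big\|\sum b_kb_k^\dagger\big\|+\big\|\sum a'_ka_k'^\dagger\big\|+\big\|\sum b_k'^\dagger b'_k\big\|\Big).$$

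The infimum is over finite expressions $u=\sum a_k\otimes b_k+\sum a'_k\otimes b'_k$ with factors in $\mathcal A$ and $\mathcal B$. Concatenating and rescaling expressions shows that $\nu$ is a seminorm.

**Reduction to $\nu(U)\le\sqrt r$.** Recombine the $a_k$ by a unitary matrix and the $b_k$ by its complex conjugate. This preserves $\sum a_k\otimes b_k$ and both norms, and it can make all but $r$ of the $a_k$ vanish. Dropping those terms increases neither norm. The same holds for the primed sum.

So $r$ terms suffice, and the infimum is attained by compactness. Rescaling $a_k\to sa_k$ and $b_k\to b_k/s$ equalizes the first two norms without increasing their sum, and likewise for the last two. We obtain a two-way decomposition of weight $\nu(U)$.

**A dual functional.** By the Hahn–Banach theorem, there is a linear functional $v$ with $v(U)=\nu(U)$ and $|v|\le\nu$. Each finite family $(a_k,b_k)$ defines an affine function on pairs of states,

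$$(\rho,\sigma)\mapsto\mathrm{tr}\Big(\rho\sum a_k^\dagger a_k\Big)+\mathrm{tr}\Big(\sigma\sum b_kb_k^\dagger\Big)-2\,\mathrm{Re}\,v\Big(\sum a_k\otimes b_k\Big).$$

These functions form a convex set, and each has a nonnegative maximum because $|v|\le\nu$. By the minimax theorem, all of them are nonnegative at a common pair $(\rho_1,\sigma_1)$. The primed families give a pair $(\rho_2,\sigma_2)$ in the same way. Taking one-term families and optimizing their scale and phase, we get

$$|v(a\otimes b)|^2\le\mathrm{tr}(\rho_1a^\dagger a)\,\mathrm{tr}(\sigma_1bb^\dagger),\qquad |v(a\otimes b)|^2\le\mathrm{tr}(\rho_2aa^\dagger)\,\mathrm{tr}(\sigma_2b^\dagger b). \tag{4}$$

Add $\epsilon$ times the maximally mixed state to each of the four states. Then (4) still holds, and the four quadratic forms are positive definite.

By simultaneous diagonalization, choose a basis $\hat a_k$ of $\mathcal A$ that is orthogonal for both forms on $\mathcal A$, and likewise a basis $\hat b_l$ of $\mathcal B$. Normalize them so that

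$$\mathrm{tr}(\rho_1\hat a_k^\dagger\hat a_k)=s_k,\quad \mathrm{tr}(\rho_2\hat a_k\hat a_k^\dagger)=s_k^{-1},\quad \mathrm{tr}(\sigma_1\hat b_l\hat b_l^\dagger)=t_l,\quad \mathrm{tr}(\sigma_2\hat b_l^\dagger\hat b_l)=t_l^{-1}.$$

Let $V_{kl}=v(\hat a_k\otimes\hat b_l)$, $s=\mathrm{diag}(s_k)$ and $t=\mathrm{diag}(t_l)$. By (4), both $s^{-1/2}Vt^{-1/2}$ and $s^{1/2}Vt^{1/2}$ are contractions. Hence

$$t^{-1/2}V^\dagger Vt^{1/2}=(s^{-1/2}Vt^{-1/2})^\dagger(s^{1/2}Vt^{1/2})$$

is a contraction. It has the same spectrum as $V^\dagger V$, so $\|V\|\le1$.

**Using unitarity.** Write $U=\sum_{k,l}u_{kl}\,\hat a_k\otimes\hat b_l$. Then

$$\sum_{k,l}|u_{kl}|^2\frac{s_k}{t_l}=\mathrm{tr}[(\rho_1\otimes\sigma_2)U^\dagger U]=(1+\epsilon)^2,$$

$$\sum_{k,l}|u_{kl}|^2\frac{t_l}{s_k}=\mathrm{tr}[(\rho_2\otimes\sigma_1)UU^\dagger]=(1+\epsilon)^2.$$

Since $y+1/y\ge2$, the $r\times r$ matrix $(u_{kl})$ has Hilbert–Schmidt norm at most $1+\epsilon$. Its trace norm is therefore at most $(1+\epsilon)\sqrt r$, and

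$$\nu(U)=\Big|\sum_{k,l}u_{kl}V_{kl}\Big|\le(1+\epsilon)\sqrt r.$$

Letting $\epsilon\to0$ proves the lemma. ∎

### A.2 Proof of Lemma 15

Completing the square in each matrix element of (3) gives

$$\langle\delta,\delta\rangle_{\sigma,\rho}=\max_L\Big[2\,\mathrm{Re}\,\mathrm{tr}(L^\dagger\delta)-\lambda\,\mathrm{tr}(\sigma LL^\dagger)-(1-\lambda)\,\mathrm{tr}(\rho L^\dagger L)\Big]. \tag{5}$$

Let $\Lambda$ be a channel. Its adjoint is unital and completely positive, so

$$\Lambda^*(L)\Lambda^*(L)^\dagger\le\Lambda^*(LL^\dagger),\qquad \Lambda^*(L)^\dagger\Lambda^*(L)\le\Lambda^*(L^\dagger L).$$

Using $\Lambda^*(L)$ as a trial operator in (5) gives

$$\langle\delta,\delta\rangle_{\sigma,\rho}\ge\langle\Lambda\delta,\Lambda\delta\rangle_{\Lambda\sigma,\Lambda\rho}. \tag{6}$$

Suppose that $\Lambda$ does not depend on $x$ and acts as the identity on $R$. Then it commutes with averaging over $x$ and with multiplication by $\gamma_j^R$. It therefore maps the operators $\delta_{j,k}$ of a family $\omega_x$ to those of the family $\Lambda(\omega_x)$. Applying (6) to all combinations $z_1\delta_{j,1}+z_2\delta_{j,2}$ shows that $\Lambda$ can only decrease the progress matrix in the semidefinite order.

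If $B$ speaks, then $\omega^t_x=\Lambda(\omega_x^{t-1})$, where $\Lambda$ performs the measurement and records its outcome. If $A$ speaks, then $\omega_x^{t-1}=\Lambda(\omega^t_x)$, where $\Lambda$ erases the last message. Both channels are of the above kind. ∎

### A.3 Proof of Lemma 16

From here on, entropies are in nats. Summing over histories of length $t$, put

$$s_t=\sum_hp_hS(BR)_{\psi_h},\qquad s'_t=\sum_hp_h\,\mathbb E_xS(BR)_{\psi_{h,x}}.$$

These are average entanglement entropies of pure states, across $QA|BR$ and $A|BR$ respectively. Both start at $E\ln2$. By concavity of the entropy, neither increases under a local measurement. Since $I(R:QA)\le2S(QA)=2S(BR)$, we obtain $J\le2E$.

The Holevo information of the ensemble $\{\omega^t_x\}$ is $\chi_t=s_t-s'_t$, because $h$ is independent of $x$. Both sequences are nonnegative and nonincreasing, so

$$\sum_t|\chi_t-\chi_{t-1}|\le2E\ln2. \tag{7}$$

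For $q>0$ and $p\ge0$,

$$\int_0^1\frac{\lambda(p-q)^2}{\lambda q+(1-\lambda)p}\,d\lambda=p\ln\frac pq-p+q.$$

Multiply this identity for $(q_a,p_b)$ by $|\langle e_a|f_b\rangle|^2$ and sum over $a,b$. Since $\langle e_a|\rho-\sigma|f_b\rangle=(p_b-q_a)\langle e_a|f_b\rangle$, we get

$$\int_0^1\lambda\,\langle\rho-\sigma,\rho-\sigma\rangle_{\sigma,\rho}\,d\lambda=D(\rho\|\sigma) \tag{8}$$

whenever the support of $\rho$ lies in that of $\sigma$. This applies here because $\rho_j\le2\sigma_j$. Using $\rho_j=\sigma_{j+1}$, the sum over $j$ telescopes:

$$\int_0^1\lambda\,G^t_{11}\,d\lambda=\sum_j\mathbb E\,[S(\sigma_j)-S(\rho_j)]=\chi_t.$$

By Lemma 15, the sign of $\Delta^t_{11}$ does not depend on $\lambda$. Thus (7) gives

$$\int_0^1\lambda\sum_t|\Delta^t_{11}|\,d\lambda\le2E\ln2.$$

As $\int_{1/3}^{2/3}\lambda\,d\lambda=1/6$, some $\lambda\in[1/3,2/3]$ has the required property. ∎

### A.4 Proof of Lemma 17

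Fix $t$, $j$ and $x_{<j}$. Abbreviate $\sigma=\sigma_j$, $\rho=\rho_j$, $\gamma=\gamma_j^R$ and $\kappa=\lambda(1-\lambda)\ge2/9$.

**Step 1: reduction to one state.** Apply (5) to $\sigma\gamma-\gamma\rho$, and substitute $L=\gamma/\lambda-Y/\kappa$. Since $\gamma^2=1$, we obtain

$$\frac1\kappa-\langle\delta_{j,2},\delta_{j,2}\rangle_{\sigma,\rho}=\frac1{\kappa^2}\min_Y\Big[\lambda\|\sigma^{1/2}Y\|_2^2+(1-\lambda)\|(\gamma-Y)\rho^{1/2}\|_2^2\Big]. \tag{9}$$

The right side is nonnegative, which proves the first inequality of the lemma.

For the second, average over $x_j$ and use the same $Y$ for both values. This replaces $\rho$ by $\sigma$. Minimizing each matrix element of $Y$ in the eigenbasis of $\sigma$ bounds the average of (9) by

$$\frac1\kappa\sum_{a,b}\frac{q_aq_b|\gamma_{ab}|^2}{\lambda q_a+(1-\lambda)q_b}\le\frac{27}2K_j(\sigma),\qquad K_j(\sigma):=\sum_{a,b}\frac{q_aq_b|\gamma_{ab}|^2}{q_a+q_b}. \tag{10}$$

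The sums run over $q_a,q_b>0$. We have $\sigma=\bigoplus_hp_h\sigma_h$, and $\gamma$ preserves the blocks, so $K_j(\sigma)=\sum_hp_hK_j(\sigma_h)$.

**Step 2: comparison with mutual information.** Fix $h$, and let $q_a$ and $\gamma_{ab}$ now refer to $\sigma_h$. Let $C$ purify $\sigma_h$. Measure $\gamma$ on $R$, with outcome $g_j=\pm1$. By Lemma 10, the outcome is uniform.

In the Schmidt basis, the conditional state of $C$ is $\tau+g_j\beta$, where

$$\tau=\mathrm{diag}(q_a),\qquad \beta_{ab}=\sqrt{q_aq_b}\,\gamma_{ba}.$$

The Hermitian matrix $L_{ab}=2\beta_{ab}/(q_a+q_b)$ satisfies $\mathrm{tr}(L\beta)=\mathrm{tr}(\tau L^2)=2K_j(\sigma_h)$.

Use the trial operator $g_jL$ in (5), for the states $(\tau,\tau+g_j\beta)$ and $\delta=g_j\beta$. Averaged over $g_j$, the bracket equals $2\,\mathrm{tr}(L\beta)-\mathrm{tr}(\tau L^2)=2K_j(\sigma_h)$ for every $\lambda\in(0,1)$. By (8),

$$I(g_j:C)=\mathbb E\,D(\tau+g_j\beta\,\|\,\tau)\ge K_j(\sigma_h).$$

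We may take $C$ to be $QA$, after the first $j-1$ qubits of $Q$ have been measured with outcome $x_{<j}$. That outcome is independent of $g_j$, so data processing gives

$$\mathbb E_{x_{<j}}K_j(\sigma_h)\le I(g_j:QA)_{\psi_h}. \tag{11}$$

**Step 3: summation over $j$.** We can obtain $g_j$ as a product $c\,\xi$. Here $c$ is the outcome of measuring $Z_1\cdots Z_{j-1}$ on $R_{<j}$, and $\xi$ is the outcome of measuring $X_j$ on $R_j$. These outcomes are uniform and independent. Hence

$$I(g_j:QA)\le I(g_j:QA\,c)=I(\xi:QA\,c)\le I(R_j:QAR_{<j}).$$

The qubits of $R$ are independent by Lemma 10, so the last expression equals $I(R_j:QA\,|\,R_{<j})$. The chain rule gives $\sum_jI(g_j:QA)\le I(R:QA)$. Averaging over $h$ and using (10) and (11) proves the lemma. ∎

### A.5 Proof of Lemma 18

Initially $\omega_x^0$ does not depend on $x$. Thus $\delta_{j,1}=0$ and $G^0_{12}=0$.

Let $|0\rangle$ denote the $n$ Bell pairs between $R$ and the working qubits of $B$, and put $|l\rangle=\gamma_l|0\rangle$. The vectors $|0\rangle,\dots,|n\rangle$ are orthonormal. With $\varepsilon=1/(2n)$, the output on these qubits is

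$$|u_x\rangle=\frac1{\sqrt2}|0\rangle+i\sqrt\varepsilon\sum_{l=1}^nx_l|l\rangle.$$

By the proof of Lemma 10, the final isometry of $B$ maps $\omega^T_x$ to $|u_x\rangle\langle u_x|$ tensored with a state independent of $x$. The two families can therefore be converted into each other by channels that do not act on $R$. By Appendix A.2, they have the same progress matrix, and we compute it for $|u_x\rangle\langle u_x|$.

Fix $j$ and put

$$|w\rangle=\frac1{\sqrt2}|0\rangle+i\sqrt\varepsilon\sum_{l<j}x_l|l\rangle,\qquad |w'\rangle=|w\rangle+ix_j\sqrt\varepsilon\,|j\rangle.$$

Let $\mu=\langle w|w\rangle\ge1/2$ and $s=\mu+\varepsilon$. Then

$$\sigma_j=|w\rangle\langle w|+\varepsilon\sum_{l\ge j}|l\rangle\langle l|,\qquad \rho_j=|w'\rangle\langle w'|+\varepsilon\sum_{l>j}|l\rangle\langle l|.$$

Both states preserve the plane with orthonormal basis $(|w\rangle/\sqrt\mu,\ |j\rangle)$, and they agree on its complement. Only eigenvectors in this plane contribute to $\langle\delta_{j,1},\delta_{j,2}\rangle$.

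In this basis, $\sigma_j=\mathrm{diag}(\mu,\varepsilon)$. The state $\rho_j$ has eigenvalues $s$ and $0$, with eigenvectors

$$\frac1{\sqrt s}\big(\sqrt\mu,\ ix_j\sqrt\varepsilon\big),\qquad \frac1{\sqrt s}\big(ix_j\sqrt\varepsilon,\ \sqrt\mu\big).$$

Since $\gamma_j$ is real symmetric, $\langle l|\gamma_j^R|l'\rangle=2^{-n}\mathrm{tr}(\gamma_l\gamma_{l'}\gamma_j)$, where $\gamma_0=1$. This equals $1$ if $\{l,l'\}=\{0,j\}$ and vanishes otherwise. The compression of $\gamma_j^R$ to the plane thus has zero diagonal and off-diagonal entries $1/\sqrt{2\mu}$.

With $F(q,p)=(q-p)^2/(\lambda q+(1-\lambda)p)$, definition (3) gives

$$\langle\delta_{j,1},\delta_{j,2}\rangle=-x_j\sum_{a,b}F(q_a,p_b)\,\langle f_b|e_a\rangle\langle e_a|\gamma_j^R|f_b\rangle.$$

The product $\langle f_b|e_a\rangle\langle e_a|\gamma_j^R|f_b\rangle$ equals $ix_j/(2s\sqrt n)$ for $(q_a,p_b)=(\mu,s)$ and $(\varepsilon,0)$. It has the opposite sign for $(\varepsilon,s)$ and $(\mu,0)$. Hence

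$$\langle\delta_{j,1},\delta_{j,2}\rangle=\frac{i}{2s\sqrt n}\big[F(\varepsilon,s)+F(\mu,0)-F(\varepsilon,0)-F(\mu,s)\big].$$

For $n\ge4$ we have $\varepsilon\le\mu/4$, and so

$$F(\varepsilon,s)\ge\frac{\mu^2}s\ge\frac{4\mu}5,\qquad F(\mu,0)-F(\varepsilon,0)=\frac{\mu-\varepsilon}\lambda\ge\frac{3\mu}4,\qquad F(\mu,s)\le\frac{\varepsilon^2}\mu\le\frac\mu{16}.$$

The bracket therefore exceeds $5\mu/4\ge s$. Each $j$ contributes at least $1/(2\sqrt n)$ to $\mathrm{Im}\,G^T_{12}$, and summing over $j$ proves the lemma. ∎
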